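\documentclass[a4paper, 11pt]{amsart}
\usepackage{a4wide, amssymb, booktabs, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Qb}{\overline{Q}}

\title{The algebraic Bredon--L\"offler conjecture in low Novikov filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic Bredon--L\"offler conjecture of Bruner and Greenlees predicts that a class of stem $c>0$ in the cohomology of the mod $2$ Steenrod algebra has algebraic Mahowald invariant in stem at most $3c$. We prove this for all classes of Novikov filtration at most $4$, in every stem and every Adams filtration $f$. We also prove it for all classes with $c\le 2f+2$. These are the classes along the Adams vanishing line, where the bound is attained. In arbitrary Novikov filtration $s$ we prove the conjecture when $c\ge 2f+2^s-2s-1$. The full conjecture remains open.
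\end{abstract}

\maketitle

\section{Introduction}

This article gives upper bounds for algebraic Mahowald invariants at the prime $2$. Write $\Ext^{f,T}$ for $\Ext_{\A}^{f,T}(\F,\F)$, where $\A$ is the Steenrod algebra. We call $f$ the Adams filtration and $c=T-f$ the stem. Let $P_{-w}$ be the stunted real projective spectrum with one cell in each dimension at least $-w$. By \cite{LDMA}, the map $S^{-1}\to P_{-w}$ sends a non-zero class $y\in\Ext^{f,T}$ to a non-zero element of $\Ext_\A^{f,T}(H^*\Sigma P_{-w},\F)$ once $w$ is large. If this happens first for $P_{-w-1}$, then the image lifts to the bottom cell. The coset of lifts is the algebraic Mahowald invariant $M(y)\subset\Ext^{f,T+w}$ of \cite{MR}. We write $|M(y)|=c+w$ for its stem.

\begin{Conj}[Bruner--Greenlees \cite{BG}]\label{conjecture}
If $c>0$, then $|M(y)|\le 3c$.
\end{Conj}

This is the algebraic form of the Bredon--L\"offler conjecture on $C_2$-equivariant stable stems. As explained in \cite{BG}, the latter is equivalent to the conjecture of Mahowald and Ravenel that the Mahowald invariant at most triples the stem.

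Bruner and Greenlees verified Conjecture \ref{conjecture} by computer in a finite range. Bruner proved a weakened form \cite{BruA} and computed the invariants through the $25$-stem \cite{BruB}. The bound is attained by $h_1$, $h_1^2$, $h_1^3$ and $Ph_1^2$, all of which lie along the Adams vanishing line. For the families $P^jh_1$ and $P^jh_1^2$, the conjecture follows from the calculation of Davis and Mahowald over $\A(2)$ \cite{DM}; see also \cite[Theorem 3.5]{Qui}. That calculation does not apply to classes which restrict to zero over $\A(1)$, such as $P^jh_1^3$ and the towers in the stems $8j-1$.

Our bounds depend on the Novikov filtration $s$ of $y$. This is its filtration in the Cartan--Eilenberg spectral sequence for the exterior algebra on the Milnor primitives, see Definition \ref{Novikov}. It satisfies $s\le f$ and $s\equiv c$ mod $2$. A fixed value of $s$ allows $f$ to be arbitrarily large. For example, $P^jh_1^3$ has $s=3$ for every $j$.

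\begin{Th}\label{main}
Conjecture \ref{conjecture} holds for all classes with $s\le 4$. It also holds for all classes with $c\le 2f+2$.
\end{Th}

\begin{Th}\label{general}
Let $y$ be non-zero with $c>0$. Put $\epsilon=1$ if $c$ is odd and $\epsilon=2$ if $c$ is even. Then
\[|M(y)|\le 2c+2f+2^s-2s-\epsilon .\]
In particular, Conjecture \ref{conjecture} holds for $y$ if $c-2f\ge 2^s-2s-\epsilon$.
\end{Th}

We do not prove the conjecture in full, and we make no claim about its topological form.

\subsection{The filtered cobar complex}
We work in the $\mathbb R$-motivic cobar complex with $\rho=1$ and $\tau$ inverted, suitably completed. This is a model for the Tate version of the Borel equivariant cobar complex of Hu and Kriz \cite{HK}. Its cohomology is classical $\Ext$, by the doubling map that appears in the $\rho$-localization theorem of Dugger and Isaksen \cite[Theorem 4.1]{DI}. The $\rho$-adic filtration on it records $|M(y)|$. We bound this filtration with two methods:
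\begin{itemize}
\item Frobenius descent: A second filtration of the same complex is the $\rho$-adic filtration for a new complex of coefficients. After the change of coefficients, the class $y$ behaves like a class of Adams filtration $s$.
\item An acyclic subcomplex: We construct an explicit acyclic subcomplex which bounds the $\rho$-adic filtration in terms of the Adams filtration alone, for arbitrary coefficients.
\end{itemize}
What is lost in passing between the two filtrations is measured by certain obstruction groups. Computing a few of them gives the exact bound along the vanishing line.

\subsection{Outline}
Section \ref{sec notation} fixes notation and defines the Novikov filtration.

Section \ref{sec complex} introduces the filtered complex and relates it to $M(y)$.

Sections \ref{sec descent} and \ref{sec acyclic} carry out the two methods above.

Section \ref{sec bounds} computes the obstruction groups and proves Theorem \ref{general}.

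Section \ref{sec edge} treats the classes near the vanishing line and proves Theorem \ref{main}.

\subsection{Future directions}
\begin{Prob}
Prove Conjecture \ref{conjecture} for the family $P^jh_1^3d_0$. It has $c=2f+3$ and lies just outside the range of Theorem \ref{main}.
\end{Prob}

\begin{Prob}
Decide whether $|M(P^jh_1^3)|=24j+9$ for all $j$. Theorem \ref{main} gives the upper bound.
\end{Prob}

\section{Notation}\label{sec notation}

We write the dual Steenrod algebra as
\[\A_*=\F[\xi_1,\xi_2,\dots],\qquad \Delta\xi_n=\sum_i\xi_i\otimes\xi_{n-i}^{2^i},\qquad \xi_0=1,\qquad |\xi_n|=2^n-1.\]
It represents the group of additive power series $\sum\xi_iX^{2^i}$ under composition. We also write such a series as $\sum\xi_i\phi^i$, where $\phi a=a^2\phi$.

Comodules are graded right $\A_*$-comodules which are bounded below and of finite type. Complexes are cochain complexes of comodules which vanish in large negative cohomological degrees. For a complex $W$ we put $H^{f,n}(W)=\Ext^{f,n}_{\A_*}(\F,W)$ and $H^f(W)=H^{f,0}(W)$. Thus $\Ext^{f,T}=H^f(\Sigma^{-T}\F)$, where $\Sigma$ shifts the internal degree. We write $W_{\ge k}$ for the canonical quotient of $W$ which vanishes below cohomological degree $k$ and has the same cohomology as $W$ from degree $k$ on.

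Let $\Phi W$ be the double of $W$, obtained by doubling degrees and squaring the $\xi_i$ in the coaction. Let $E=\A_*/(\xi_1^2,\xi_2^2,\dots)$. Choose a quasi-isomorphism $W\to I$ to a complex of injective comodules. The $E$-primitives of even degree in $I$ form a complex $\Phi(DW)$, and this defines $DW$. The inclusion $\Phi(DW)\to I$ induces an isomorphism $H^f(DW)\cong H^f(W)$.

Let $Q=\F[q_0,q_1,\dots]$ with $|q_n|=2^n-1$ and coaction $q_n\mapsto\sum q_i\otimes\xi_{n-i}^{2^i}$. Write $Q_k$ for the homogeneous polynomials of polynomial degree $k$. The $k$-th cohomology of $E$ is $\Sigma^k\Phi Q_k$. So the Postnikov filtration of $D\Sigma^{-T}\F$ gives the Cartan--Eilenberg spectral sequence
\[E_2^{s,k}=H^{s,(T-k)/2}(Q_k)\implies \Ext^{s+k,T}.\]

\begin{Def}\label{Novikov}
The \textbf{Novikov filtration} of a non-zero $y\in\Ext^{f,T}$ is the least $s$ such that $y$ has non-zero image in $H^f\big((D\Sigma^{-T}\F)_{\ge f-s}\big)$.
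\end{Def}

Setting $q_0=1$ and $q_i=\xi_i$ embeds $Q_k$ in $\A_*$ as the polynomials of polynomial degree at most $k$. Hence the only non-zero primitive of $Q_k$ is $q_0^k$, and $s\ge1$ whenever $c>0$. The quotient $\Qb_k=\A_*/Q_k$ vanishes below degree $k+1$. Renaming $q_{i+1}$ as $q_i$ gives a short exact sequence
\begin{equation}\label{mod q0}
0\to Q_{k-1}\xrightarrow{q_0}Q_k\to\Sigma^k\Phi Q_k\to0 .
\end{equation}

\begin{Lemma}\label{odd degree}
Multiplication by $q_0$ is zero on $H^{*,n}(Q)$ if $n$ is odd.
\end{Lemma}

\begin{proof}
Put $q=\sum q_i\phi^i$. The cobar complex of $Q$ consists of functions on the nerve of the groupoid of the action $q\mapsto qg$, where $g=1+\xi_1\phi+\cdots$. Extend scalars to $\F[\varepsilon]/\varepsilon^2$ and put $\lambda=1+\varepsilon q_0$ and $z(q)=(1+\varepsilon q)\lambda^{-1}$. Since $\phi\varepsilon=0$, we have
\[q\,z(q)=\lambda q\lambda^{-1},\qquad g\,z(qg)=z(q)\,\lambda g\lambda^{-1}.\]
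So $z$ is a natural isomorphism from the identity functor to conjugation by $\lambda$. This conjugation multiplies cochains of degree $n$ by $\lambda^{-n}=1+n\varepsilon q_0$. Therefore $nq_0$ acts as zero on cohomology.
\end{proof}

\section{The filtered cobar complex}\label{sec complex}

Consider variables $t,\tau_0,\tau_1,\dots$ with $|t|=1$ and $|\tau_j|=2^j$. Define the monomial valuation $\val$ by $\val(t)=0$ and $\val(\tau_j)=2^{j+1}-1$. After inverting $t$ and completing in each degree, put $t'=t+\tau_0$ and define elements $\xi_{j+1}$ by
\begin{equation}\label{relation}
\tau_j^2=\tau_{j+1}+t'\xi_{j+1}.
\end{equation}
Then $|\xi_j|=2^j-1$ and $\val(\xi_j)=2|\xi_j|$. Consider the additive series
\[p_t(X)=X+tX^2,\qquad g(X)=\frac1{t'}\Big(tX+\sum_j\tau_j\,p_t(X)^{2^j}\Big),\qquad \psi(X)=\sum_j\xi_jX^{2^j}.\]
All three have leading term $X$. Direct substitution gives
\begin{equation}\label{intertwine}
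g(1/t)=1/t',\qquad p_{t'}\circ g=\psi\circ p_t .
\end{equation}
We regard $g$ as an arrow from $t$ to $t'$. By \eqref{intertwine}, composition of arrows is described by the coproduct of $\A_*$ on the $\xi_j$ and by
\begin{equation}\label{coproduct}
\Delta\tau_n=1\otimes\tau_n+\sum_{i=0}^n\tau_i\otimes\xi_{n-i}^{2^i}.
\end{equation}

Let $R^f$ be the degreewise completed ring of functions on strings of $f$ composable arrows. It has one copy of the $\tau_j$ and $\xi_j$ for each of $f$ slots, and variables $t_0,\dots,t_f$ with $t_{i-1}=t_i+\tau_0^{(i)}$. These rings form a cosimplicial ring.

For a complex $W$, let $C(W)$ be the total normalized complex of the part of $W\mathbin{\widehat\otimes}R^\bullet$ of internal degree $0$. Here the zeroth coface uses the coaction of $W$, written in the $\xi_j$ of the first slot. Give $a\in W$ the valuation $2|a|$, and let $F^pC(W)$ be the subcomplex of elements of valuation at least $p$. The cochains involving only $W$ and the $\xi_j$ form a copy of the cobar complex of $W$ in degree $0$. Its inclusion induces a map
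\[\theta\colon H^f(W)\to H^f(F^0C(W))\to H^f(C(W)).\]

\begin{Def}
For $y\in H^f(W)$, let $u(y)$ be the supremum of all $p$ such that $\theta(y)$ lifts to $H^f(F^pC(W))$.
\end{Def}

A map of complexes cannot decrease $u$. Cup product with a cocycle in $F^0$ preserves the filtration, so for $y,z\in\Ext$ we have
\begin{equation}\label{products}
u(yz)\ge u(y).
\end{equation}

The following Proposition contains the relation between $\mathrm{Sq}^0$ and the Mahowald invariant from \cite{MR}.

\begin{Prop}\label{translation}
For non-zero $y\in\Ext^{f,T}$ we have $|M(y)|=2c+f+u(y)$. So Conjecture \ref{conjecture} for $y$ is the inequality $u(y)\le c-f$.
\end{Prop}

\begin{proof}
Write $g=\sum\zeta_nX^{2^n}$. For $n\ge1$ we have $\zeta_n=(t^{2^{n-1}}\tau_{n-1}+\tau_n)/t'$, with leading term $t^{2^{n-1}-1}\tau_{n-1}$ and valuation $2^n-1$. So $x=1/t_f$ and the $\zeta_n$ in each slot are another system of coordinates on $R^f$. By \eqref{intertwine}, in these coordinates $C(\Sigma^{-T}\F)$ is the completed cobar complex in degree $T$ of the $\A$-module $\F[x^{\pm1}]$, with Milnor's coaction $x\mapsto\sum\zeta_n\otimes x^{2^n}$.

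A term containing $x^w$ has $\zeta$-degree $T+w$, so it has filtration $w-T$. The residue pairing identifies $\F[x^{\pm1}]/x^w\F[x]$ with the dual of $H^*\Sigma P_{-w}$. Hence $C/F^{w-T}C$ computes $\Ext_\A^{*,T}(H^*\Sigma P_{-w},\F)$. The map $S^{-1}\to P_{-w}$ is induced by writing a cobar cochain in the variables $\zeta_n$, whereas $\theta$ writes it in the variables $\xi_n$. These two maps are chain homotopic, because $p_t$ is a natural isomorphism between the functors $g$ and $\psi$ by \eqref{intertwine}.

It follows that $y$ maps to zero for $P_{-w}$ exactly when $w-T\le u(y)$. So $|M(y)|=c+T+u(y)$.
\end{proof}

\subsection{Standard monomials}
By \eqref{relation}, the complex $C(W)$ has a topological basis of \textbf{standard monomials}. Such a monomial is the product of a basis element $a\in W$, a power $t_f^{-m}$, and in each slot a monomial in the $\xi_j$ and a square-free monomial in the $\tau_j$, not both equal to $1$. Let $J$ be the multiset of indices of all the $\tau_j$ that occur. We call its elements \textbf{letters} and call $(m,J)$ the \textbf{type} of the monomial. Put
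\[k=|J|,\qquad u=2m-k,\qquad e=m-k,\qquad n=\sum_{j\in J}2^j-m .\]
Since the total degree is $0$, the number $u$ is the valuation, and $-n$ is the degree of $a$ plus the degree of the $\xi$-factors. We also have $e=-n+\sum_{j\in J}(2^j-1)$.

Apply a coface to a standard monomial and rewrite the result using \eqref{relation}, \eqref{coproduct} and $t_{i-1}=t_i+\tau_0^{(i)}$. Every type that appears is obtained from $(m,J)$ by a possibly empty sequence of the \textbf{moves} in table \ref{moves}. The same holds when a product is rewritten in standard monomials.

\begin{table}[ht]
\caption{The moves and their effects}\label{moves}
\begin{tabular}{llccc}
\toprule
 & Move & $u$ & $e$ & $n$\\
\midrule
(a) & replace a letter by a smaller one & $0$ & $0$ & decreases\\
(b) & replace $j,j$ by $j+1$ & $+1$ & $+1$ & $0$\\
(c) & delete $j,j$ and lower $m$ by $1$ & $0$ & $+1$ & decreases\\
(d) & insert a letter $0$ and raise $m$ by $1$ & $+1$ & $0$ & $0$\\
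\bottomrule
\end{tabular}
\end{table}

In particular, the monomials with $e\ge p$ span a subcomplex $G^pC(W)$. All spans are closed spans. The filtrations by $u$, by $e$ and by $-n$ are complete, and they are bounded below in each cohomological degree. The graded pieces for $u$ and for $e$ are finite-dimensional in each cohomological degree.

\begin{Lemma}\label{pieces}\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item The subquotient of $C(W)$ with fixed $m$ and $k$ has cohomology $H^{f-k,e}(W\otimes Q_k)$ in degree $f$.
\item If this subquotient is filtered by $n$, its graded pieces split according to $J$. The summand of type $(m,J)$ has cohomology $H^{f-k,-n}(W)$ in degree $f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Only move (a) preserves both $u$ and $e$. So the subquotient in (1) is the part with $k$ letters of the cobar complex of $\A_*\otimes\Lambda(\tau_0,\tau_1,\dots)$, with coproduct \eqref{coproduct} and coefficients in $W$. The Cartan--Eilenberg spectral sequence for the exterior quotient collapses, because the number of letters is a grading. This proves (1), exactly as for the Steenrod algebra at odd primes. Filtering by $n$ makes the $\tau_j$ primitive, which gives (2).
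\end{proof}

\subsection{Sources and targets}
Setting all $\xi_j$ equal to zero gives $\tau_j=\tau_0^{2^j}$. What remains is the completed cobar complex of the primitively generated Hopf algebra $\F[\tau_0]$, with coefficients in $\F[t^{\pm1}]$. Let $K_n$ be its part of degree $n$.

Let $L_n$ have as topological basis the monomials $t^{-m}v^J$ of degree $n$, where $v^J=\prod_{j\in J}v_j$ and $|v_j|=2^j$. Give it the differential
\[d(t^{-m}v^J)=\sum_j\binom{-m}{2^j}t^{-m-2^j}v_jv^J .\]
There is a chain map $K_n\to L_n$ which kills monomials having two letters in one slot and sends $\tau_j$ to $v_j$. As in Lemma \ref{pieces}(2), it is a quasi-isomorphism on the graded piece of each type.

Call $(m,J)$ a \textbf{source} if $m$ is an odd multiple of $2^i$ and every letter of $J$ is at least $i$. Its \textbf{target} is $(m+2^i,J\cup\{i\})$. Every type other than $(0,\emptyset)$ is either a source or the target of a unique source, and no type is both. This is the pattern of differentials for Real Brown--Peterson theory \cite{HK}, \cite{Hill}.

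\begin{Prop}\label{acyclicity}
Let $\cS$ be a set of types which is closed under moves and which contains the source of each target that it contains. Let $\cS C(W)$ be the span of the monomials with type in $\cS$. If $(0,\emptyset)\notin\cS$, then $\cS C(W)$ is acyclic. If $\cS$ consists of all types, then $\theta\colon H^f(W)\to H^f(C(W))$ is an isomorphism.
\end{Prop}

\begin{proof}
Filter by $n$. On a graded piece the cofaces act separately on the $\tau$-part and on the $\xi$-part. By the Eilenberg--Zilber theorem, the piece is quasi-isomorphic to the tensor product of $\cS K_n$ with the cobar complex of $W$ in degree $-n$. Moreover $\cS K_n\to\cS L_n$ is a quasi-isomorphism.

The differential of a source in $L_n$ is its target plus terms with larger $u$. So the sources in $\cS$ and their differentials, together with $1$ if $(0,\emptyset)\in\cS$, form a topological basis of $\bigoplus_n\cS L_n$ in each degree $n$. The only cohomology is therefore the class of $1\in L_0$, when it is present. Both claims follow by completeness.
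\end{proof}

\section{Frobenius descent}\label{sec descent}

\begin{Prop}\label{descent}
There are isomorphisms $H^f(G^pC(W))\cong H^f(F^pC(DW))$. They are compatible with the maps from both sides to $H^f(W)\cong H^f(DW)$.
\end{Prop}

\begin{proof}
By Lemma \ref{pieces}(1), we may replace $W$ by a complex $I$ of injective comodules. Squaring in $R^\bullet$ and the inclusion $\Phi(DI)\to I$ define a chain map
\[\Fr\colon C(DI)\to C(I),\]
which is compatible with $\theta$. By \eqref{relation}, every term of $\tau_j^2$ contributes at least $2^{j+1}-1=\val(\tau_j)$ to $e$. Similarly $\xi_j^2$ contributes $2|\xi_j|$, and $a\in DI$ contributes $2|a|$. Since moves do not decrease $e$, the map $\Fr$ takes $F^p$ into $G^p$.

It remains to show that $\Fr$ is a quasi-isomorphism on the graded pieces. For this we may assume that $I=\Sigma^{-n}\A_*$. The counit of $\A_*$ and the substitution $\xi_j=0$ give a chain map
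\[C(I)\to K_n\to L_n.\]
By Lemma \ref{pieces}(1), it is a quasi-isomorphism on each subquotient with fixed $m$ and $k$. On the graded pieces of $L_n$ for $e$, the differential is
\[t^{-m}v^J\mapsto m\,t^{-m-1}v_0v^J.\]
Its cohomology has as basis the monomials with $m$ even and $0\notin J$. If $n$ is odd, there are no such monomials, and also $DI=0$. If $n$ is even, then $DI=\Sigma^{-n/2}\A_*$, and $\Fr$ corresponds to the map $L_{n/2}\to L_n$ given by $t\mapsto t^2$ and $v_j\mapsto v_{j+1}$. The graded pieces of $L_{n/2}$ for $u$ have zero differential, and their monomials map bijectively to the basis just described.
\end{proof}

\section{An acyclic subcomplex}\label{sec acyclic}

Put $\beta(N)=2^{N-1}-N$ for $N\ge1$. This sequence is non-decreasing and begins with $0,0,1,4$.

\begin{Prop}\label{short}
Suppose that $W$ vanishes in cohomological degrees below $f-N$, where $N\ge1$. Then $u(y)\le\beta(N)$ for every non-zero $y\in H^f(W)$.
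\end{Prop}

For the proof we need a function of multisets. For a multiset $B$ of non-negative integers and an integer $r\ge0$, put
\[\gamma_r(B)=\min\Big(2^r,\ \sum_{j\in B}\min(2^j,2^{r-1})-r\,2^{r-1}\Big).\]
Let $\Psi(J)$ be the maximum of $\sum_l\gamma_{r_l}(B_l)$ over all families of disjoint submultisets $B_l$ of $J$ and all choices of the $r_l$. The empty family is allowed. We call the $B_l$ blocks.

\begin{Lemma}\label{potential}\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item No move decreases $m-\Psi(J)$.
\item If $(m,J)$ is a source with target $(m+2^i,J\cup\{i\})$ and $m\le\Psi(J)$, then $m+2^i\le\Psi(J\cup\{i\})$.
\item We have $\Psi(J)\le2^{|J|-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), move (a) is clear. For move (b), use $\min(2^{j+1},2^{r-1})\le2\min(2^j,2^{r-1})$. For move (c), the deleted letters form a block with $\gamma_0=1$. For move (d), a letter $0$ contributes at most $1$ to any block.

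For (2), choose a family which realizes $\Psi(J)$ and in which all blocks have positive value. Recall that all letters are at least $i$.

First consider the blocks with $r\ge i+2$. Their values are multiples of $2^i$. If one of them has value less than $2^r$, then adding the letter $i$ to it raises the value by $2^i$, and we are done. So assume that all of their values are multiples of $2^{i+1}$.

In a block with $r\le i+1$, every letter contributes $2^{r-1}$. Such a block therefore has value $2^b$ with $-1\le b\le i+1$, and it has at least $b+2$ letters. Conversely, if $-1\le b\le i$, then any $b+3$ letters which are at least $i$ form a block of value $2^{b+1}$. Two blocks with the same $b\le i$ can thus be merged without changing the total, so we may assume that these $b$ are distinct. If some block has $b=i$, then adding the letter $i$ doubles its value, and we are done. Otherwise $\Psi(J)$ exceeds a multiple of $2^{i+1}$ by less than $2^i$. As $m$ is an odd multiple of $2^i$, this gives $m+2^i\le\Psi(J)$.

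For (3), we have $\gamma_r(B)\le\min\big(2^r,(|B|-r)2^{r-1}\big)\le2^{|B|-2}$. Moreover $2^{b-2}+2^{b'-2}\le2^{b+b'-2}$ for $b,b'\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Let $\cS$ be the set of types with $m>\Psi(J)$. By Lemma \ref{potential} and Proposition \ref{acyclicity}, $\cS C(W)$ is an acyclic subcomplex. Put $p=\beta(N)+1$ and consider the quotient
\[F^pC(W)\big/\big(F^pC(W)\cap\cS C(W)\big).\]
It is spanned by the monomials with $u\ge p$ and $m\le\Psi(J)$. By Lemma \ref{potential}(3), a monomial with $m\le\Psi(J)$ has $u\le0$ if $k\le1$, and has $u\le\beta(k)$ if $k\ge2$. So all monomials of the quotient have $k>N$. By Lemma \ref{pieces}(2) and completeness, the quotient has no cohomology in degree $f$.

Every class in $H^f(F^pC(W))$ therefore comes from $F^pC(W)\cap\cS C(W)$, and so it maps to zero in $H^f(C(W))$. Since $\theta(y)\ne0$ by Proposition \ref{acyclicity}, we get $u(y)<p$.
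\end{proof}

\begin{Cor}\label{G bound}
Let $y\in\Ext^{f,T}$ be non-zero of Novikov filtration $s\ge1$. Then $\theta(y)$ does not lift to $H^f(G^{\beta(s)+1}C(\Sigma^{-T}\F))$.
\end{Cor}

\begin{proof}
Suppose that it lifts. By Proposition \ref{descent}, the corresponding class of $D\Sigma^{-T}\F$ has $u>\beta(s)$, and so does its image in $(D\Sigma^{-T}\F)_{\ge f-s}$. This image is non-zero by Definition \ref{Novikov}, which contradicts Proposition \ref{short}.
\end{proof}

\section{Bounds on the Mahowald invariant}\label{sec bounds}

From now on, $y\in\Ext^{f,T}$ is non-zero of stem $c>0$ and Novikov filtration $s$, and $C=C(\Sigma^{-T}\F)$. We will use the vanishing theorem of Adams \cite{Ada} in the following form: we have $c\ge2f-3$, and equality is possible only if $f\equiv3$ mod $4$.

Table \ref{bounds} collects the results of this section.

\begin{table}[ht]
\caption{Upper bounds for $u(y)=|M(y)|-2c-f$}\label{bounds}
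\begin{tabular}{lllc}
\toprule
Novikov filtration & Degree & Bound & Proof\\
\midrule
any $s$ & any & $f-\epsilon+2\beta(s)$ & \ref{bound general}\\
$s\le3$ & $c$ odd, $c\ge2f-1$ & $f-1$ & \ref{bound three}\\
$s\le3$ & $c=2f-3$ & $f-3$ & \ref{bound edge}\\
$s=4$ & $c=2f+4$, $f$ even & $f+4$ & \ref{bound four}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The obstruction groups}
For $0\le\sigma\le f$ and an integer $e$, put
\[O(\sigma,e)=H^{\sigma,\,c+\sigma+e}(\Phi Q_{f-\sigma}).\]

\begin{Prop}\label{window}
Let $p\equiv T+1$ mod $2$ and let $\beta\ge\beta(s)$. Suppose that $O(\sigma,e)=0$ for all pairs with
\begin{equation}\label{range}
\sigma\equiv c \bmod 2,\qquad e\le\beta,\qquad 2e+f-\sigma-1\ge p .
\end{equation}
Then $u(y)<p$.
\end{Prop}

\begin{proof}
By Corollary \ref{G bound}, it suffices to show that $F^pC/(F^pC\cap G^{\beta+1}C)$ has no cohomology in degree $f$. This quotient is spanned by the monomials with $u\ge p$ and $e\le\beta$. Filter it by $e$, and then by the pairs of values $\{p,p+1\},\{p+2,p+3\},\dots$ of $u$. As $u=2e+k$, each graded piece consists of the monomials with a fixed $e$ and with $k-1$ or $k$ letters. Here $k\equiv T$ mod $2$ and $2e+k-1\ge p$.

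The differential from $k-1$ letters to $k$ letters must preserve $e$, so it involves neither move (b) nor move (c). It therefore comes only from the last coface of $t_f^{-m}$, where $m=e+k-1$, and it is $m$ times the cup product with $[\tau_0]$. By Lemma \ref{pieces}(1), the cohomology of the piece is computed by the long exact sequence of
\[m\,q_0\colon H^{*,T+e}(Q_{k-1})\to H^{*,T+e}(Q_k).\]
If $T+e$ is even, then $m$ is odd. If $T+e$ is odd, then $q_0$ acts as zero by Lemma \ref{odd degree}. So this map equals $q_0$ in both cases. By \eqref{mod q0}, the cohomology of the piece in degree $f$ has the same dimension as
\[H^{f-k,\,T+e}(\Sigma^k\Phi Q_k).\]
This group is zero if $k>f$. Otherwise it is $O(\sigma,e)$ for $\sigma=f-k$, and $(\sigma,e)$ satisfies \eqref{range}.
\end{proof}

Since $Q_f$ has primitives only in degree $0$, we have
\begin{equation}\label{zero line}
O(0,e)=0\quad\text{for }e\ge0 .
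\end{equation}
The remaining groups that we need are computed with the next Lemma.

\begin{Lemma}\label{weight}
Let $b\ge1$. Suppose that one of the following holds:
\begin{enumerate}[label=\rm(\arabic*)]
\item $N\not\equiv b$ mod $2$;
\item $N=2d+b$, and $Q_b$ has no monomial of degree $d$;
\item $N=2d+b$ with $d>k$, and $Q_b$ has only one monomial of degree $d$.
\end{enumerate}
Then $H^{b,N}(\Phi Q_k)$ is a quotient of $H^{b-1,N}(\Phi\Qb_k)$.
\end{Lemma}

\begin{proof}
We need to show that $H^{b,N}(\Phi Q_k)\to H^{b,N}(\Phi\A_*)$ is zero. Restriction to $E$ identifies the target with the primitives of degree $(N-b)/2$ in $\A_*\otimes Q_b$. The image consists of primitives which lie in $Q_k\otimes Q_b$.

The primitives of $\A_*\otimes Q_b$ are the elements $P(qg^{-1})$ for $P\in Q_b$, with $q$ and $g$ as in the proof of Lemma \ref{odd degree}. This settles (1) and (2). In case (3), let $P$ be the unique monomial. The coefficient of $q_0^b$ in $P(qg^{-1})$ is $P(1,\chi\xi_1,\chi\xi_2,\dots)$, where $\chi$ is the antipode. Since $\chi\xi_i\equiv\xi_1^{2^i-1}$ modulo $(\xi_2,\xi_3,\dots)$, this coefficient contains the term $\xi_1^d$. It does not lie in $Q_k$, because $d>k$.
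\end{proof}

\subsection{The bounds}

\begin{Lemma}\label{bound general}
We have $u(y)\le f-\epsilon+2\beta(s)$.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{window} with $\beta=\beta(s)$ and $p=f-\epsilon+2\beta+1$. No pair with $\sigma\ge\epsilon$ satisfies \eqref{range}. The only other case is $\sigma=0$ with $c$ even. Then $e=\beta\ge0$, and \eqref{zero line} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Combine Lemma \ref{bound general} with Proposition \ref{translation}.
\end{proof}

\begin{Lemma}\label{bound three}
If $s\le3$, $c$ is odd and $c\ge2f-1$, then $u(y)\le f-1$.
\end{Lemma}

\begin{proof}
Take $\beta=1$ and $p=f$. The only pair satisfying \eqref{range} is $(1,1)$, and
\[O(1,1)=H^{1,c+2}(\Phi Q_{f-1}).\]
Lemma \ref{weight} applies with $d=(c+1)/2>f-1$. The group $H^{0,c+2}(\Phi\Qb_{f-1})$ is zero because $c+2$ is odd. So $O(1,1)=0$.
\end{proof}

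\begin{Lemma}\label{bound edge}
If $s\le3$ and $c=2f-3$, then $u(y)\le f-3$.
\end{Lemma}

\begin{proof}
Here $f\equiv3$ mod $4$. Take $\beta=1$ and $p=f-2$. The pairs satisfying \eqref{range} are $(1,0)$, $(1,1)$ and $(3,1)$.

By Lemma \ref{weight}(1), the group $O(1,0)$ is a quotient of $H^{0,2f-2}(\Phi\Qb_{f-1})$. This is zero, because $\Phi\Qb_{f-1}$ begins in degree $2f$.

For $O(1,1)$ we have $d=f-1$. As $f$ is not a power of $2$, Lemma \ref{weight}(2) applies. The group vanishes by parity, as in Lemma \ref{bound three}.

Now put $k=f-3$, so that $O(3,1)=H^{3,2k+7}(\Phi Q_k)$ and $d=k+2$. A monomial $q_iq_jq_l$ of degree $d$ satisfies $2^i+2^j+2^l=k+5\equiv1$ mod $4$. Exactly one of its indices is $0$, and the other two are then determined. By Lemma \ref{weight}, the group $O(3,1)$ is a quotient of $H^{2,2k+7}(\Phi\Qb_k)$.

The comodule $\Phi\Qb_k$ lies in even degrees, and its bottom class is $\xi_1^{k+1}$, in degree $2k+2$. Since $\Ext^{2,1}=\Ext^{2,3}=0$ and $\Ext^{2,5}$ is spanned by $h_0h_2$, the last group is spanned by $h_0h_2$ times the bottom class. The coaction of $\Qb_k$ satisfies
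\[\xi_1^k\xi_2\mapsto\xi_1^k\xi_2\otimes1+\xi_1^{k+1}\otimes\xi_1^2 .\]
After doubling, this says that $h_2$ annihilates the bottom class. So $O(3,1)=0$.
\end{proof}

\begin{Lemma}\label{bound four}
If $s=4$, $c=2f+4$ and $f$ is even, then $u(y)\le f+4$.
\end{Lemma}

\begin{proof}
Take $\beta=4$ and $p=f+5$. By \eqref{zero line}, only the pair $(2,4)$ needs attention. Put $k=f-2$, which is even and at least $2$. Then $O(2,4)=H^{2,2k+14}(\Phi Q_k)$ and $d=k+6$. A monomial of $Q_2$ is determined by its degree, so Lemma \ref{weight} shows that $O(2,4)$ is a quotient of
\[H^{1,2k+14}(\Phi\Qb_k)\cong H^{1,k+7}(\Qb_k)\cong H^{2,k+7}(Q_k).\]
The first isomorphism comes from the Cartan--Eilenberg spectral sequence for $E$, because the first cohomology of $E$ lies in odd degrees. The second holds because $\A_*$ is injective.

As $k+7$ is odd, Lemma \ref{odd degree} says that $q_0$ annihilates $H^{2,k+7}(Q_k)$. By \eqref{mod q0}, this group is a quotient of $H^{1,6}(\Phi Q_{k+1})$. By Lemma \ref{weight}(1), the latter is a quotient of $H^{0,6}(\Phi\Qb_{k+1})$. This vanishes, since $\Phi\Qb_{k+1}$ begins in degree $2k+4\ge8$.
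\end{proof}

\begin{Cor}\label{three}
Conjecture \ref{conjecture} holds for all classes with $s\le3$.
\end{Cor}

\begin{proof}
We need $u(y)\le c-f$. If $c$ is even, then $s=2$ and $c\ge2f-2$, and Lemma \ref{bound general} gives $u(y)\le f-2$. If $c$ is odd, use Lemma \ref{bound three} or Lemma \ref{bound edge}.
\end{proof}

\section{Classes along the vanishing line}\label{sec edge}

We recall the structure of $\Ext$ near the vanishing line. It follows from the Adams periodicity theorem \cite{Ada} and the calculation in low stems \cite{Tan}; see also \cite[Section 3.4]{Rav}. For $j\ge1$, let $b_j$ be the unique non-zero class in $\Ext^{4j,12j-1}$. It is the top class of the $h_0$-tower in stem $8j-1$.
\begin{enumerate}[label=\rm(\Alph*)]
\item The non-zero classes with $0<c\le2f+2$ are
\[P^jh_1,\quad P^jh_1^2,\quad P^jh_1^3,\quad P^jh_2,\quad P^jh_0h_2,\quad P^jh_2^2,\quad P^jc_0,\quad P^jh_1c_0\qquad(j\ge0),\]
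together with the classes $b_j$ and the classes immediately below them in their towers. We have $h_0^2P^jh_2=P^jh_1^3$.
\item The non-zero classes with $c=2f+4$ and $f$ odd are the classes $h_0P^jd_0$. They support non-zero multiplications by $h_0$.
\end{enumerate}

Multiplication by $h_0$ or $h_1$ does not increase $c-f$. So \eqref{products} and Proposition \ref{translation} give the following principle: if $h_0y$ or $h_1y$ is non-zero and satisfies Conjecture \ref{conjecture}, then so does $y$.

\begin{Lemma}\label{filtrations}
The classes $P^jh_1^3$, $P^jh_1c_0$, $P^jh_2^2$ and $b_j$ have Novikov filtration at most $3$.
\end{Lemma}

\begin{proof}
The first three classes restrict to the non-zero classes of the same names over $\A(2)$, and restriction does not decrease Novikov filtration. The Cartan--Eilenberg spectral sequence is a regrading of the $\mathbb C$-motivic $\tau$-Bockstein spectral sequence. Thus a class of stem $c$ has Novikov filtration at least $2w-c$ exactly when it lifts to motivic weight $w$. By Isaksen's calculation over $\mathbb C$-motivic $\A(2)$ \cite[Theorem 4.13]{Isa}, the largest weights to which the three classes lift are $4j+3$, $4j+6$ and $4j+4$. Their stems are $8j+3$, $8j+9$ and $8j+6$, so their filtrations over $\A(2)$ are $3$, $3$ and $2$.

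For $b_j$, let $\A(0)_*$ be the subcomodule of $\A_*$ spanned by $1$ and $\xi_1$. Its cohomology over $E$ is the double of $Q/q_0$, suitably regraded. Adams periodicity \cite{Ada} provides a class in $H^{4j,12j}(\A(0)_*)$ which restricts to $q_1^{4j}$. Consider its image in $\Ext^{4j,12j-1}$ under the projection to the top cell. In Novikov filtration $1$, this image is detected by the value of the connecting map of \eqref{mod q0} on $q_1^{4j}$. That value is non-zero, because the primitives of $Q$ are spanned by the powers of $q_0$. No differential hits filtration $1$. So the image is $b_j$, and $b_j$ has Novikov filtration $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $c\le2f+2$. By (A), some multiple of $y$ by a monomial in $h_0$ and $h_1$ is one of the classes in Lemma \ref{filtrations}. These satisfy the conjecture by Corollary \ref{three}, and hence so does $y$.

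Now suppose that $s\le4$. By Corollary \ref{three} we may assume that $s=4$, so that $c$ is even. The case $c\le2f+2$ was just treated. If $c\ge2f+6$, then Lemma \ref{bound general} gives $u(y)\le f+6\le c-f$. This leaves $c=2f+4$. If $f$ is even, we apply Lemma \ref{bound four}. If $f$ is odd, then $h_0y$ is non-zero by (B). It lies in the range of the first paragraph, so the conjecture holds for $h_0y$ and therefore for $y$.
\end{proof}

\end{document}
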